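\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\cl#1{{\rm cl}(#1)}
\def\half{\tfrac{1}{2}}

\begin{document}

\title{The center of a central Camina pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis showed that if $(G,Z(G))$ is a Camina pair, then $G$ is a $p$-group and $|Z(G)| < |G:Z(G)|^{3/4}$.  We give a short proof, with $2/3$ in place of $3/4$, by counting the conjugates of one commutator.  A separate argument then gives the sharp bound $|Z(G)| \le |G:Z(G)|^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this note are finite.  Given a normal subgroup $N$ of $G$ with $1 < N < G$, one calls $(G,N)$ a {\it Camina pair} if the conjugacy class of each $x \in G \setminus N$ contains the coset $xN$.  Equivalently, whenever $x \in G \setminus N$ and $z \in N$, the equation $[x,y] = z$ has a solution $y \in G$.  In particular, $N \le G'$.  The notion goes back to Camina \cite{Camina}, and the case of $p$-groups was taken up by Macdonald \cite{MacD}.

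We are concerned with the case $N = Z(G)$.  The main result of Lewis \cite{Lewis} is that $G$ is then a $p$-group with $|Z(G)| < |G:Z(G)|^{3/4}$.  Our first aim is a simple proof of this result, and the proof gives a smaller exponent.

\begin{thm} \label{main}
If $(G,Z(G))$ is a Camina pair, then $G$ is a $p$-group for some prime $p$, and $|Z(G)| < |G:Z(G)|^{2/3}$.  In particular, $|Z(G)| < |G:Z(G)|^{3/4}$.
\end{thm}

The idea is that a noncentral commutator $[x,y]$ has at least $|Z(G)|$ conjugates, while $[x,y]$ depends only on $x$ and $y$ modulo $Z(G)$.  Lewis reaches his bound through the inequality $|Z(G)| < |G':Z(G)|^3$, and our count improves this as well.

\begin{thm} \label{derived}
If $(G,Z(G))$ is a Camina pair and $G/Z(G)$ is nonabelian, then $|Z(G)| \le |G':Z(G)|^2$.
\end{thm}

The proofs of these two theorems are complete at the end of Section \ref{count}.  They use the Pfaffian and Chevalley's theorem when $G$ has class $2$, and otherwise only the definition.

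In \cite{Lewis}, Lewis records the conjecture that the correct exponent is $1/2$, and also outlines a possible family of counterexamples.  In Section \ref{sharp}, which is not needed for the theorems above, we prove the conjecture.

\begin{thm} \label{root}
If $(G,Z(G))$ is a Camina pair, then $|Z(G)| \le |G:Z(G)|^{1/2}$.
\end{thm}

Several cases of Theorem \ref{root} were known.  For class $2$ it is due to Beisiegel \cite[Satz 1]{Beis} and Macdonald \cite[Theorem 3.2]{MacD}.  For Camina groups of class $3$ (groups of class $3$ for which $(G,G')$ is a Camina pair) it follows from Lemma 5 of Dark and Scoppola \cite{DaSc}; see the account in \cite{cents}.  Lewis \cite{Lewis} proved it when $G/Z(G)$ has order at most $p^8$ or exponent greater than $p$.  We do not rely on any of these results, and we know of no earlier improvement of the exponent $3/4$ in general.

The closest precedent for our count is \cite[Lemma 4.7]{Lewis}, which estimates the index of the subgroup of elements that centralize both $x$ and $y$ modulo $Z(G)$.  There, $x$ is chosen by a maximality condition, and the estimate is combined with a count of the elements in a union of centralizers.  Both steps become unnecessary once one uses the elementary fact that this subgroup centralizes $[x,y]$.

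\section{Basics}

From now on, $Z = Z(G)$ and $(G,Z)$ is a Camina pair.  We write $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$, and $\cl x$ is the conjugacy class of $x$ in $G$.  The conclusions of the first lemma appear in \cite[Lemma 2.1]{Lewis} and \cite[Theorem 2.2]{MacD}.  One computation gives both.

\begin{lemma} \label{pgroup}
The group $G$ is a $p$-group for some prime $p$, and $Z$ is elementary abelian.
\end{lemma}

\begin{proof}
Let $p$ be any prime dividing $|G:Z|$, and let $aZ$ have order $p$ in $G/Z$.  Given $z \in Z$, choose $y$ with $a^y = az$.  Since $a^p$ is central, $a^p = (a^p)^y = a^p z^p$, so $z^p = 1$.  Thus the nontrivial group $Z$ has exponent $p$.  This determines $p$, so no other prime divides $|G:Z|$.
\end{proof}

The next lemma is the standard argument behind the class $2$ bound, and we include it for completeness.  Chevalley's theorem \cite{Chev} states that a homogeneous polynomial over a finite field has a nontrivial zero if its degree is positive and less than the number of variables.

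\begin{lemma} \label{pfaff}
Let $V$ and $W$ be nontrivial elementary abelian $p$-groups.  Suppose that $B : V \times V \to W$ is an alternating bilinear map such that $B(v,\cdot)$ is onto for every nonzero $v \in V$.  Then $|W|^2 \le |V|$.
\end{lemma}

\begin{proof}
Write $|V| = p^n$ and $|W| = p^m$.  After a choice of bases, $B$ is given by alternating $n \times n$ matrices $M_1, \dots, M_m$ over $\mathbb{F}_p$.  A nonzero linear functional on $W$ cannot vanish on $B(v,V) = W$ when $v \ne 0$, so $\sum t_i M_i$ is nonsingular for every nonzero $t \in \mathbb{F}_p^m$.  Hence $n$ is even.  The Pfaffian of $\sum t_i M_i$ is homogeneous of degree $n/2$ in $t_1, \dots, t_m$, and its square is the determinant, so it has no nontrivial zero.  By Chevalley's theorem, $m \le n/2$.
\end{proof}

\begin{lemma} \label{two}
If $G/Z$ is abelian, then $|Z|^2 \le |G:Z|$.
\end{lemma}

\begin{proof}
Commutation induces an alternating bilinear map $G/Z \times G/Z \to Z$.  As $[x^p,y] = [x,y]^p = 1$ for all $x$ and $y$, the group $G/Z$ is elementary abelian.  The Camina condition is exactly the surjectivity required in Lemma \ref{pfaff}.
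\end{proof}

\section{Conjugates of a commutator} \label{count}

Let $b(x)$ be the number of conjugates of $xZ$ in $G/Z$.  If $x \notin Z$, then the Camina condition says that $\cl x$ is a union of $b(x)$ cosets of $Z$.  Also, $C_G(x) > Z$, so $|\cl x| < |G:Z|$.  Therefore,
\begin{equation} \label{size}
|Z| \le |\cl x| \quad \text{and} \quad b(x) < \frac{|G:Z|}{|Z|} \qquad \text{for all } x \in G \setminus Z.
\end{equation}

\begin{proof}[Proof of Theorems \ref{main} and \ref{derived}]
By Lemmas \ref{pgroup} and \ref{two}, we may assume that $G/Z$ is nonabelian.  Choose $x$ and $y$ with $w = [x,y] \notin Z$; then $x, y \notin Z$.  Each conjugate $w^g = [x^g,y^g]$ is determined by the two cosets $x^gZ$ and $y^gZ$.  Hence, by (\ref{size}),
$$
|Z| \le |\cl w| \le b(x)\, b(y) < \left( \frac{|G:Z|}{|Z|} \right)^2.
$$
That is, $|Z|^3 < |G:Z|^2$, which is Theorem \ref{main}.  All conjugates of an element lie in one coset of $G'$, so $b(x)$ and $b(y)$ are at most $|G':Z|$, and the same display gives Theorem \ref{derived}.
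\end{proof}

\section{The square root bound} \label{sharp}

We now turn to Theorem \ref{root}.  Two more counts of the same kind reduce it to groups of class $3$.  The first reproves \cite[Theorem 5]{Lewis}.

\begin{lemma} \label{exponent}
If $G/Z$ has exponent greater than $p$, then $|Z|^2 < |G:Z|$.
\end{lemma}

\begin{proof}
Choose $x$ with $x^p \notin Z$.  Since $Z$ has exponent $p$, the conjugate $(x^p)^g = (x^g)^p$ is determined by $x^gZ$.  By (\ref{size}), $|Z| \le |\cl{x^p}| \le b(x) < |G:Z|/|Z|$.
\end{proof}

Let $G = G_1 \ge G_2 \ge \cdots$ be the lower central series, and recall that $[G_i,G_j] \le G_{i+j}$.  The first assertion of the next lemma is contained in \cite[Theorem 1]{Lewis}.

\begin{lemma} \label{four}
Suppose that $G$ has class $c \ge 3$.  Then $|Z| \le |G:G'|$.  If $c \ge 4$, then also $|Z| \le |G':Z|$, and hence $|Z|^2 \le |G:Z|$.
\end{lemma}

\begin{proof}
Put $A = G_{c-1}Z$, so that $Z \le A \le G'$ and $[A,G'] = 1$.  Since $G_{c-1}$ is not central, there are $x \in G_{c-2}$ and $y \in G$ with $w = [x,y] \notin Z$.  As $w \in A$, it is centralized by $G'$, and so $|Z| \le |\cl w| \le |G:G'|$.

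Now let $c \ge 4$.  Then every conjugate $x^g$ lies in $G'$, and so commutes with $A$.  It follows that $w^g = [x^g,y^g]$ is determined by the cosets $x^gZ$ and $Ay^g$.  Because $x^g \in xA$, there are at most $|A:Z|$ possibilities for the first coset.  Because $y^g \in G'y$, there are at most $|G':A|$ for the second.  Thus $|Z| \le |\cl w| \le |G':Z|$.
\end{proof}

In class $3$, we correct the commutator so that it becomes bilinear, and then apply Lemma \ref{pfaff} again.  The addition on $G/Z$ used below is due to Baer \cite{Baer}.  The corrected commutator is the Lie bracket of Lazard's correspondence \cite{Lazard}, truncated at class $3$.  We verify what we need directly, so that $p = 3$ is included.

\begin{lemma} \label{three}
If $G$ has class $3$ and $G/Z$ has exponent $p$, then $|Z|^2 \le |G:Z|$.
\end{lemma}

\begin{proof}
Since $G/Z$ is nonabelian of exponent $p$, the prime $p$ is odd.  We have $G_3 \le Z$, and $G'$ is abelian.  We use the standard facts that, in a group of class $3$, the triple commutator $[x,y,u] = [[x,y],u]$ is a homomorphism in each variable, is trivial if any variable lies in $G'$, and satisfies the Jacobi identity $[x,y,u][y,u,x][u,x,y] = 1$ (see \cite[III.1, III.2]{Hup}).  Expanding $[x^p,y]$ by means of $[xu,y] = [x,y][x,y,u][u,y]$ gives
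$$
1 = [x^p,y] = [x,y]^p\, [x,y,x]^{p(p-1)/2} = [x,y]^p.
$$
Thus $G'$ is elementary abelian, and each of its elements has a unique square root in $G'$.

Define $x \circ u = xu[x,u]^{-1/2}$.  On $G/Z$, which has class $2$, this operation is commutative because $ux = xu[x,u]^{-1}$.  It is associative there because both bracketings of $x \circ u \circ v$ equal $xuv([x,u][x,v][u,v])^{-1/2}$.  The identity, inverses and powers are the same as for the original product.  So $V = (G/Z,\circ)$ is an elementary abelian group of order $|G:Z|$.

Write $G'$ additively, and define $\beta : G \times G \to G'$ by
$$
\beta(x,y) = [x,y] - \half [x,y,xy].
$$
This depends only on $xZ$ and $yZ$, and satisfies $\beta(x,x) = 0$ and $\beta(y,x) = -\beta(x,y)$.  We have
\begin{align*}
[xu,y] &= [x,y] + [u,y] + [x,y,u], \\
[xu,y,xuy] &= [x,y,xy] + [u,y,uy] + [x,y,u] + [u,y,x].
\end{align*}
The Jacobi identity gives $[x,y,u] - [u,y,x] = [x,u,y]$, and therefore
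\begin{equation} \label{defect}
\beta(xu,y) = \beta(x,y) + \beta(u,y) + \half [x,u,y].
\end{equation}
Now $x \circ u = (xu)d$, where $d = -\half[x,u]$ lies in $G'$.  Here $\beta(d,y) = [d,y] = -\half[x,u,y]$ and $[xu,d,y] = 0$.  Two applications of (\ref{defect}) yield
$$
\beta(x \circ u,y) = \beta(xu,y) + \beta(d,y) = \beta(x,y) + \beta(u,y).
$$
Hence $\beta$ induces an alternating bilinear map $V \times V \to G'$.

Let $B$ be this map followed by a linear projection of $G'$ onto $Z$.  Given $x \notin Z$ and $z \in Z$, choose $y$ with $[x,y] = z$.  Then $[x,y,xy] = 0$, so $B(xZ,yZ) = z$.  Lemma \ref{pfaff} now applies with $W = Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{root}]
If $G$ has class $2$, use Lemma \ref{two}, and if it has class at least $4$, use Lemma \ref{four}.  If it has class $3$, then Lemma \ref{exponent} or Lemma \ref{three} applies.
\end{proof}

\section{Examples}

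Theorem \ref{root} is sharp, as a familiar example shows.  Let $q$ be a power of $p$, and let $G$ be the group of upper unitriangular $3 \times 3$ matrices over $\mathbb{F}_q$.  The commutator of two elements with superdiagonals $(r,s)$ and $(r',s')$ is the central element with corner entry $rs' - r's$.  For fixed $(r,s) \ne (0,0)$, this entry takes every value in $\mathbb{F}_q$.  So $(G,Z(G))$ is a Camina pair with $|Z(G)| = q$ and $|G:Z(G)| = q^2$.

The hypothetical Camina pairs of \cite[Section 6]{Lewis} have $|Z(G)| = p^{2k}$ and $|G:Z(G)| = p^{3k+1}$.  Theorem \ref{root} forces $4k \le 3k+1$, so they do not exist for any $k > 1$.

\bigskip

\end{document}
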